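\documentclass[11pt,a4paper]{article}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}

\title{Max Point-Tolerance Graphs by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{max point-tolerance (MPT)} graph, every vertex is an interval with a marked point, and two vertices are adjacent when each interval contains the point of the other. Catanzaro et al.\ characterized these graphs by L-shapes, rectangles, triangles, tangent segments, vertex orders, pairs of interval graphs, and catch digraphs. We give a shorter, self-contained proof of this characterization. Its main step is a three-line lemma: every encoding of unordered pairs of reals turns an MPT representation into an intersection representation. Encoding a pair by its maximum and minimum gives the L-shapes, and encoding it by its mean and product gives the tangent segments. We also shorten the proofs that, on MPT graphs, clique cover has a 2-approximation and coloring is NP-complete.
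\end{abstract}

\section{Introduction}

An \emph{interval} graph records which members of a family of intervals meet. \emph{Tolerance} graphs and their relatives generalize this idea by letting some overlaps go unrecorded (see \cite{GT}). This paper concerns one such class. A \emph{pointed interval} is a pair $(I,p)$ consisting of an interval $I\subseteq\reals$ and a point $p\in I$. A family $\{(I_v,p_v)\}_{v\in V}$ of pointed intervals is an \emph{MPT representation} of $G=(V,E)$ if, for all distinct $u,v\in V$,
\[
uv\in E \iff p_u\in I_v \text{ and } p_v\in I_u .
\]
The graphs with such a representation are the \emph{max point-tolerance (MPT)} graphs. The same family defines an \emph{interval catch digraph}, which has an arc $uv$ exactly when $p_u\in I_v$.

The central structural result of Catanzaro, Chaplick, Felsner, Halld\'orsson, Halld\'orsson, Hixon, and Stacho \cite[Theorem 7.3]{MPT} gives six equivalent descriptions of this class. Besides pointed intervals, they use L-shapes (or rectangles, or right triangles) with collinear corners, a four-point condition on a vertex order, the intersection of two suitably ordered interval graphs, segments tangent to a convex function, and the two-way arcs of a catch digraph.

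\medskip

\textbf{Our Contributions:}
We reprove this result in full; it is stated as Theorem \ref{thm:char}. The proof is simplified in two ways.

First, the geometric models become instances of one construction (Section \ref{sec:geom}). In \cite{MPT}, the L-shapes are checked by inspecting their possible positions. The segments are built separately from a vertex order, and their edges and non-edges are checked from the order in which tangent lines cross. Here both models come from Lemma \ref{lem:fold}, whose proof uses no geometry, no ordering, and no case distinction.

Second, the two interval graphs are read off by cutting each interval at its point (Section \ref{sec:order}). This removes the anchored L-systems and the ordering theorem for interval graphs that \cite{MPT} uses at this step.

The passage from tangent segments back to MPT graphs is only indicated in \cite{MPT}. In Section \ref{sec:seg} we prove it for every convex function, without assuming smoothness or strict convexity, and allowing collinear segments. The proof of Theorem \ref{thm:char} uses no outside result. Section \ref{sec:opt}, which that proof does not need, shortens two algorithmic proofs from \cite{MPT}.

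\medskip

\textbf{Related Work:}
The equivalence of the rectangle model and the four-point condition was found several times \cite{MPT,CFPS,Hixon,ST}; see also \cite{Ahmed} and the recent account in \cite{FHS}. The known proof that the four-point condition characterizes MPT graphs takes only a few lines, and we reproduce it without claiming an improvement. Segments tangent to a parabola appear in \cite{MPT} and, as reported in \cite{ST}, in Hixon's thesis \cite{Hixon}.

The nearest relative of Lemma \ref{lem:fold} that we know is an observation of Paul and Ghosh \cite{PG}: the augmented adjacency matrix of an MPT graph is $M\wedge M^{T}$ for a matrix $M$ with consecutive ones in each row. Our lemma puts this transposition to geometric use. The sum-and-product encoding is classical, as is the fact that the monic quadratics with a given root form a tangent to the discriminant parabola. Further debts are noted where they arise.

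\medskip

\textbf{Preliminaries:}
Graphs are finite, simple, and non-empty, and $n=|V|$. We write $N[v]$ for the set consisting of $v$ and its neighbors. A compact interval $I_v$ is written $[s_v,e_v]$. An MPT representation is \emph{standard} if its intervals are compact, its points are distinct, and $s_v<p_v<e_v$ for all $v$. Coordinates in the plane are denoted $(X,Y)$, and all shapes are closed.

\section{Geometric Representations by Folding}
\label{sec:geom}

In this section we obtain all of the geometric models from one lemma. The idea is to represent $(I,p)$ by the set of unordered pairs $\{p,t\}$ with $t\in I$.

\begin{definition}
A \emph{folding} is a map $\varphi:\reals^2\to\reals^2$ such that $\varphi(a,b)=\varphi(c,d)$ iff $\{a,b\}=\{c,d\}$. For a pointed interval $(I,p)$ we put $\varphi(p,I)=\{\varphi(p,t):t\in I\}$.
\end{definition}

\begin{lemma}\label{lem:fold}
Let $\varphi$ be a folding and let $(I,p)$ and $(J,q)$ be pointed intervals. Then $\varphi(p,I)$ meets $\varphi(q,J)$ iff $q\in I$ and $p\in J$.
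\end{lemma}
\begin{proof}
($\Longrightarrow$) If $\varphi(p,a)=\varphi(q,b)$ with $a\in I$ and $b\in J$, then the set $\{p,a\}=\{q,b\}$ contains $p$ and $q$ and lies in both $I$ and $J$.

($\Longleftarrow$) Both sets contain $\varphi(p,q)=\varphi(q,p)$.
\end{proof}

An unordered pair is determined by its maximum and minimum. It is also determined by its sum and product, being the set of roots of $t^2-(a+b)t+ab$. So the following two maps are foldings:
\[
\lambda(a,b)=\big(\max\{a,b\},\,-\min\{a,b\}\big),
\qquad
\pi(a,b)=\Big(\frac{a+b}{2},\,ab\Big).
\]
With a compact pointed interval $(I_v,p_v)$ we associate four shapes.
\begin{itemize}
\item $L_v=\lambda(p_v,I_v)$ is the \emph{L-shape} that runs from $(p_v,-s_v)$ down to its \emph{corner} $(p_v,-p_v)$ and then right to $(e_v,-p_v)$.
\item $T_v$ is the convex hull of $L_v$, a right triangle.
\item $R_v=[p_v,e_v]\times[-p_v,-s_v]$ is the bounding rectangle of $L_v$.
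\item $S_v=\pi(p_v,I_v)$ is a segment of the line $Y=2p_vX-p_v^2$. This line touches the parabola $Y=X^2$ at the point $\pi(p_v,p_v)$, which belongs to $S_v$.
\end{itemize}

\begin{theorem}\label{thm:geom}
If $\{(I_v,p_v)\}_{v\in V}$ is an MPT representation of $G$ with compact intervals, then $G$ is the intersection graph of each of the families $\{L_v\}$, $\{T_v\}$, $\{R_v\}$, and $\{S_v\}$.
\end{theorem}
\begin{proof}
For $\{L_v\}$ and $\{S_v\}$ this is Lemma \ref{lem:fold}. Since $L_v\subseteq T_v\subseteq R_v$, it remains to see that intersecting rectangles give an edge. If $R_u$ meets $R_v$ and $p_u\le p_v$, the two coordinates give $p_v\le e_u$ and $s_v\le p_u$. Hence $p_v\in I_u$ and $p_u\in I_v$.
\end{proof}

A \emph{linear L-graph} is an intersection graph of L-shapes whose corners are distinct points on a line of negative slope. \emph{Linear right-triangle graphs} and \emph{linear rectangle graphs} use instead the convex hulls and the bounding rectangles of such L-shapes. Scaling and translating the $Y$-axis moves the line to $Y=-X$, and every L-shape with its corner on this line has the form $\lambda(p,I)$. Thus Theorem \ref{thm:geom} covers every representation of these three kinds.

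\section{Other Characterizations}

In this section we treat vertex orders, pairs of interval graphs, and segments tangent to an arbitrary convex function.

\subsection{Vertex Ordering}
\label{sec:order}

\begin{definition}
A linear order on $V$ is an \emph{MPT-order} of $G$ if $vw\in E$ whenever $u<v<w<x$ and $uw,vx\in E$.
\end{definition}

The next argument is that of \cite{MPT,ST}. We add a margin of $\frac12$ to each interval so that the resulting representation is standard.

\begin{theorem}\label{thm:order}
Every MPT graph has an MPT-order. Conversely, every MPT-order of a graph $G$ is the order of the points in a standard MPT representation of $G$.
\end{theorem}
\begin{proof}
($\Longrightarrow$) Sort the vertices by their points, breaking ties arbitrarily. If $u<v<w<x$ and $uw,vx\in E$, then $p_v\in[p_u,p_w]\subseteq I_w$ and $p_w\in[p_v,p_x]\subseteq I_v$. So $vw\in E$.

($\Longleftarrow$) Name the vertices $1,\dots,n$ in the given order, and put
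\[
p_v=v,\qquad I_v=\big[\min N[v]-\tfrac12,\ \max N[v]+\tfrac12\big].
\]
Adjacent vertices lie in each other's intervals. Conversely, suppose that $v<w$ lie in each other's intervals. Then $w$ has a neighbor $u\le v$, and $v$ has a neighbor $x\ge w$. If $u=v$ or $x=w$ we already have $vw\in E$, and otherwise the MPT-order gives it.
\end{proof}

\begin{theorem}\label{thm:two}
A linear order on $V$ is an MPT-order of $G$ iff there are interval graphs $H_1=(V,E_1)$ and $H_2=(V,E_2)$ with $E=E_1\cap E_2$ such that, for all $u<v<w$,
\begin{equation}\label{eq:two}
uw\in E_1\ \Rightarrow\ uv\in E_1
\qquad\text{and}\qquad
uw\in E_2\ \Rightarrow\ vw\in E_2 .
\end{equation}
\end{theorem}
\begin{proof}
($\Longrightarrow$) Take the representation from Theorem \ref{thm:order}. Let $H_1$ be the intersection graph of the right halves $[p_v,e_v]$, and $H_2$ that of the left halves $[s_v,p_v]$. For $u<w$ we have $uw\in E_1$ iff $p_w\le e_u$, and $uw\in E_2$ iff $s_w\le p_u$. This gives both $E=E_1\cap E_2$ and (\ref{eq:two}).

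($\Longleftarrow$) Let $u<v<w<x$ and $uw,vx\in E$. By (\ref{eq:two}), $vx\in E_1$ gives $vw\in E_1$, and $uw\in E_2$ gives $vw\in E_2$.
\end{proof}

\subsection{Cyclic Segment Graphs}
\label{sec:seg}

A \emph{tangent} to a convex function $f$ is the graph of an affine function $\ell\le f$ that equals $f$ somewhere. A \emph{cyclic segment graph} is an intersection graph of segments such that, for one convex function $f$, every segment lies on a tangent to $f$ and contains a point of the graph of $f$. The segments $S_v$ of Section \ref{sec:geom} are an example, with $f(X)=X^2$.

\begin{theorem}\label{thm:seg}
Every cyclic segment graph has an MPT-order.
\end{theorem}
\begin{proof}
Write the segment of $v$ as the graph of an affine function $\ell_v\le f$ over an interval $J_v$. Let $m_v=\min J_v$, and choose $c_v\in J_v$ with $\ell_v(c_v)=f(c_v)$. Sort the vertices by increasing slope, and those of equal slope by increasing $m_v$. Then
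\begin{equation}\label{eq:min}
\ell_v\ \ge\ \min\{\ell_u,\ell_w\}\qquad\text{whenever } u<v<w.
\end{equation}
Indeed, $\ell_v$ is a largest of the three functions at $c_v$. By the order of the slopes, $\ell_v\ge\ell_u$ to the right of $c_v$ and $\ell_v\ge \ell_w$ to the left of $c_v$.

Now let $u<v<w<x$. Suppose that the segments of $u$ and $w$ meet at $X=a$, and that those of $v$ and $x$ meet at $X=b$. Put $d=\ell_w-\ell_v$. By (\ref{eq:min}) and the choice of $c_v$ and $c_w$,
\[
d(a)\le 0\le d(c_w)\qquad\text{and}\qquad d(c_v)\le 0\le d(b).
\]
So $d$ has a zero in $J_w$ and a zero in $J_v$. If $\ell_v\ne\ell_w$, these zeros coincide, and $vw\in E$.

If $\ell_v=\ell_w$, then $m_v\le m_w$, and it suffices to show $m_w\le b$, since then $m_w\in[m_v,b]\subseteq J_v$. When $x$ and $w$ have equal slopes, $m_w\le m_x\le b$. Otherwise $\ell_x-\ell_w$ is strictly increasing, is at most $0$ at $c_w$, and vanishes at $b$, so $m_w\le c_w\le b$.
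\end{proof}

This is the last ingredient of Theorem \ref{thm:char}.

\section{Combinatorial Optimization Problems}
\label{sec:opt}

In this section we use the half-intervals and the MPT-orders of Section \ref{sec:order} to shorten the proofs of \cite[Theorems 4.2 and 4.3]{MPT}.

\subsection{Clique Cover}

Let $\alpha$ be the independence number of $G$. Every clique cover has at least $\alpha$ cliques, so the next theorem gives a 2-approximation. The bound $2\alpha-1$ and the use of two piercing sets are due to Correa, Feuilloley, P\'erez-Lantero, and Soto \cite{CFPS}. We only replace their staircase in a planar grid by a sorted list.

\begin{theorem}
An MPT graph can be covered by at most $2\alpha-1$ cliques. Given a representation with points $1,\dots,n$, such a cover can be found in $\calO(n)$ time.
\end{theorem}
\begin{proof}
Take a representation with points $1,\dots,n$, and round the endpoints inward to $\{1,\dots,n\}$. Pierce the left halves $[s_v,p_v]$ by repeatedly choosing the smallest right endpoint of a half not yet pierced. The halves that supply these points are pairwise disjoint, so their vertices are independent and at most $\alpha$ points are chosen. Pierce the right halves $[p_v,e_v]$ in the same way.

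Merge the two lists, keeping repetitions, into $z_1\le\dots\le z_r$, where $r\le2\alpha$. Since both halves of $I_v$ are pierced, each vertex $v$ satisfies $p_v\in[z_i,z_{i+1}]\subseteq I_v$ for some $i<r$. The vertices with the same $i$ form a clique. After bucket sorting, each step is a linear scan.
\end{proof}

\subsection{Coloring}

Garey, Johnson, Miller, and Papadimitriou \cite{GJMP} proved that the following problem is NP-complete: given an integer $k$ and a family of arcs of a circle, each specified by two distinct endpoints, is their intersection graph $k$-colorable? As in \cite{MPT}, we cut the circle and use nested constraints to give the two pieces of each cut arc the same color; compare also the treatment of $\mu$-coloring in \cite{BDM}. The auxiliary $k$-clique of \cite{MPT} turns out to be unnecessary, because the left pieces can play its role.

\begin{theorem}
Deciding whether an MPT graph is $k$-colorable, with $k$ part of the input, is NP-complete even when a representation is given.
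\end{theorem}
\begin{proof}
Membership in NP is clear. Let $G$ be given by arcs, assume $k\le n$, and fix a point $p$ of the circle that is not an endpoint. If more than $k$ arcs contain $p$, output $K_{k+1}$. Otherwise add tiny arcs around $p$ until exactly $k$ arcs contain it. The new vertices have degree $k-1$, so they do not affect $k$-colorability.

Cut the circle at $p$ to obtain $[0,1]$. The $i$th arc through $p$ splits into disjoint intervals $a_i\ni0$ and $b_i\ni1$, and we number these arcs so that $a_1\subseteq\dots\subseteq a_k$. Let $G'$ be the intersection graph of these pieces and the uncut arcs, with the edges $b_ia_j$ added for all $i<j$.

\medskip
\noindent\textbf{Claim 1:} $G'$ is $k$-colorable iff $G$ is.

Adjacent vertices of $G'$ come from distinct intersecting arcs, so a coloring of $G$ gives one of $G'$. Conversely, in a $k$-coloring of $G'$ we may name the colors so that $a_i$ has color $i$. Then $b_i$ has color at most $i$. The $b_i$ form a clique, so by induction $b_i$ has color $i$. Rejoining the pieces gives a $k$-coloring of $G$.

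\medskip
\noindent\textbf{Claim 2:} Sorting by left endpoints, starting with $a_1<\dots<a_k$, gives an MPT-order of $G'$.

Let $u<v<w<x$, where $uw$ and $vx$ are edges. If $v=a_j$, then $u=a_i$ with $i<j$, and $w\in N[a_i]\subseteq N[a_j]$. Otherwise $vx$ is not an added edge. So the intervals $v$ and $x$ meet, and $v$ contains the left endpoint of $w$. In both cases $vw$ is an edge.

\medskip
The construction in Theorem \ref{thm:order} now gives a representation of $G'$ in polynomial time.
\end{proof}

\section{Concluding Remarks}

We have seen that the L-shapes and the tangent segments are the same sets of unordered pairs, drawn in different coordinates. The change of coordinates is $(X,Y)\mapsto\big((X-Y)/2,\,-XY\big)$. It is injective on the half-plane $X+Y\ge0$ and carries every $L_v$ onto $S_v$, whatever the graph. Finding a representation from the graph alone is a different matter: Rusu \cite{Rusu} showed that recognizing MPT graphs is NP-complete.

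We finish by assembling the characterization.

\begin{theorem}[{\cite[Theorem 7.3]{MPT}}]\label{thm:char}
The following conditions on a graph $G=(V,E)$ are equivalent.
\begin{itemize}
\item[(a)] $G$ has an MPT representation.
\item[(b)] $G$ is a linear L-graph. Here L-shapes may be replaced by rectangles or by right triangles.
\item[(c)] $G$ has an MPT-order.
\item[(d)] $E=E_1\cap E_2$ for interval graphs $(V,E_1)$ and $(V,E_2)$ that satisfy (\ref{eq:two}) for some linear order on $V$.
\item[(e)] $G$ is a cyclic segment graph.
\item[(f)] In some interval catch digraph on $V$, the pairs joined in both directions are exactly the edges of $G$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (f) restates (a). Theorems \ref{thm:order} and \ref{thm:two} show that (a), (c), and (d) are equivalent and that they provide a standard representation. From such a representation, Theorem \ref{thm:geom} gives (e) and all three forms of (b), with distinct corners and no degenerate shapes. Each form of (b) implies (a), by Theorem \ref{thm:geom} and the paragraph following it. Finally, (e) implies (c) by Theorem \ref{thm:seg}.
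\end{proof}

\end{document}
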